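\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Rm}{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\def\ov{\overline}
\def\ti{\tilde}
\def\la{\lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\p{\partial}

\begin{document}

\title{A Short Construction of Hamiltonian Stationary Discs with Isolated Schoen--Wolfson Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it We give a short proof of the theorem of Gaia, Orriols and Rivi\`ere on Hamiltonian stationary discs in $\C^2$ with prescribed Schoen--Wolfson singularities. We remove a disc around each singularity and replace it by an explicit boundary term. The remaining problem has smooth coefficients and is solved by the Fredholm alternative and Parseval's identity. No regularized functional, blow-up analysis or Wente inequality is needed. We also show that the boundary data giving finite area have codimension exactly the number of singularities.}

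\medskip

\noindent{\bf Math. Class. 53D12, 49Q05, 58E12, 35J25, 53C42}

\section{Introduction}

A surface in $\C^2$ is \emph{Lagrangian} when the standard symplectic form restricts to zero on it. Following Oh \cite{Oh}, it is called \emph{Hamiltonian stationary} when its area is critical under Hamiltonian deformations. Schoen and Wolfson \cite{SW} proved that Lagrangian area minimizers are branched immersions away from isolated points, where they are modelled on cones of the family
\be
\label{cone}
\Phi_{p,q}(re^{i\vartheta})=\frac{r^{\sqrt{pq}}}{\sqrt{p+q}}\,\big(\sqrt q\,e^{ip\vartheta},\ i\sqrt p\,e^{-iq\vartheta}\big).
\ee
Wolfson \cite{Wol} showed that such points can be unavoidable even in a K3 surface.

A conformal Lagrangian immersion $\Phi$ of the unit disc $D^2$ has a \emph{Lagrangian angle} $\ov g$, with values in $S^1$, defined by
\be
\label{angle}
\Phi^\ast(dz_1\wedge dz_2)=\ov g\ dvol_\Phi .
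\ee
It always satisfies $\dv(g\nabla\Phi)=0$, and Hamiltonian stationarity is the equation $\dv(\ov g\nabla g)=0$ (see \cite[Section 2]{GOR}). We say that $\Phi$ has a \emph{Schoen--Wolfson conical singularity} of type $(p,q)$ at a point if, in a holomorphic coordinate $\zeta$ centred there,
\[
\Phi=\Phi_0+\rho\,U\,\Phi_{p,q}(\zeta)+R,\qquad |R|+|\zeta|\,|\nabla R|=o\big(|\zeta|^{\sqrt{pq}}\big),
\]
with $\Phi_0\in\C^2$, $\rho>0$ and $U\in U(2)$. Its \emph{Maslov degree} is the degree $q-p$ of $g$ around the point.\footnote{This is the sign convention of \cite[Section 2.1.1]{GOR}. The opposite one is also in use.}

Gaia, Orriols and Rivi\`ere \cite{GOR} constructed discs with several such singularities at prescribed points. The purpose of this note is to give a simpler proof of their main theorem, which we state as follows. We write $\nabla^\perp=(-\p_2,\p_1)$.

\begin{Th}
\label{th-main}
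Let $P=\{p_1,\dots,p_N\}$ be a set of $N\ge1$ points of $D^2$, let $d_l=\pm1$, and let $G$ solve
\[
\Delta G=2\pi\sum_{l=1}^N d_l\,\delta_{p_l}\quad\mbox{in }D^2,\qquad G=0\quad\mbox{on }\p D^2 .
\]
Suppose that every connected component of $\{G\ne0\}$ contains exactly one point of $P$, and call $\om_l$ the one containing $p_l$. There is a map $g\in\bigcap_{p<2}W^{1,p}(D^2,S^1)$, unique up to a constant factor, with $\ov g\nabla g=i\nabla^\perp G$. For every $\psi\in H^{1/2}(\p D^2,\C)$, in particular for every $\psi\in C^1$, there is $\Phi=(u,v)\in\bigcap_{p<2}W^{1,p}(D^2,\C^2)$ with the following properties.
\begin{itemize}
\item[(i)] The maps $\Phi$ and $g$ are smooth in $D^2\setminus P$ and solve the Hamiltonian Stationary Equation
\be
\label{HS}
\left\{
\begin{array}{llll}
\dv(g\nabla\Phi)=0&\mbox{in }\mathcal D'(D^2),\qquad& u=\psi&\mbox{on }\p D^2,\\[2mm]
\dv(\ov g\nabla g)=0&\mbox{in }\mathcal D'(D^2),&\ov g\,\p_rg=0&\mbox{on }\p D^2 .
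\end{array}
\right.
\ee
Moreover $\Phi$ is weakly conformal and Lagrangian, and \eqref{angle} holds.
\item[(ii)] For each $l$ there is $A_l\in\C$ such that
\[
\ti\Phi_l:=\Phi-\big(A_l\,\ov g,\ -i\,\ov A_l\,G\big)\in W^{1,2}(\om_l,\C^2).
\]
The map $\ti\Phi_l$ is of class $C^{1,\sqrt2-1}_{loc}$ in $D^2\setminus\{p_m:m\ne l\}$.
\item[(iii)] Let $(u',v')\in W^{1,1}(D^2,\C^2)$ be a weakly conformal solution of \eqref{HS} such that $u'-A'_l\,\ov g\in W^{1,2}(\om_l)$ for all $l$, with some constants $A_l'$. Then $u'=u$ and $v'=cv+c'$ with constants $|c|=1$ and $c'\in\C$.
\item[(iv)] The data $\psi$ for which $\Phi$ has finite area form a closed subspace $V\subset H^{1/2}(\p D^2,\C)$ of complex codimension at most $N$. For every non-constant $\psi\in V$, the map $\Phi$ is a conformal Hamiltonian stationary branched immersion of $D^2\setminus P$, with an isolated Schoen--Wolfson conical singularity of Maslov degree $d_l$ at each $p_l$.
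\end{itemize}
\end{Th}

\begin{Rm}
\rm The wording of \cite[Theorem 1]{GOR} has to be made precise in the following places.
\begin{itemize}
\item The datum $\psi$ is scalar. As in the construction of \cite{GOR}, it prescribes the first component of $\Phi$. Uniqueness can therefore hold only up to the symmetries in (iii). Requiring \eqref{angle} leaves only the constant $c'$.
\item The singular term is printed there as $A^\om g$. For $u$ it is $A^\om\ov g$, as in \cite[Section 5]{GOR}, and this forces the term in $G$ in the second component. For example, $\psi=\ov g$ gives $\Phi=(\ov g,-iG)$.
\item The H\"older regularity is interior, as in \cite[Section 5]{GOR}. It cannot hold up to the boundary for all $C^1$ data.
\item ``Immersion'' has to allow branch points. Given $x_0\notin P$, every subspace of finite codimension contains non-constant data with $\nabla u(x_0)=0$, and then $\nabla\Phi(x_0)=0$.
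\end{itemize}
The assumption of \cite{GOR} that the $\om_l$ are discs is automatic (lemma~\ref{lm-chart}).
\end{Rm}

\begin{Rm}
\rm The codimension in (iv) is exactly $N$, and the type of each cone can be prescribed. This is shown in section~\ref{sec-codim}, which is not needed for theorem~\ref{th-main}.
\end{Rm}

The heart of the matter is the scalar problem
\be
\label{scalar}
\dv(g\nabla u)=0\quad\mbox{in }D^2,\qquad u=\psi\quad\mbox{on }\p D^2 .
\ee
Its natural energy is not coercive on $W^{1,2}(D^2)$. In \cite{GOR} it is approximated by a family of functionals $L_t$, $t<1$, which are coercive by a sharp Wente inequality extending that of \cite{Top}. The energy of the minimizers may diverge as $t\to1$. The limit is extracted through several blow-up arguments and an induction over the domains $\om_l$.

We take no limit. The loss of coercivity occurs only at the points $p_l$, and near these points the equation can be solved explicitly. So we work on the smooth domain $\Om=\{|G|<1\}$ and account for the missing discs by their Dirichlet-to-Neumann operators. On $\Om$ the coefficients are bounded, hence existence follows from uniqueness by the Fredholm alternative. Uniqueness is read off from Parseval's identity, which writes the quadratic form as a sum of squares because
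\[
j(j+1)\ge0\qquad\mbox{for every integer }j .
\]
The boundaries of the $\om_l$, which may have corners, play no role.

Several ingredients come from earlier work. The reduction to \eqref{scalar}, the class of solutions, their expansion in the functions $e^{-\sqrt{j(j+1)}|G|}g^j$, and the idea of proving uniqueness by adding the energies of the $\om_l$ are from \cite{GOR}. Gaia \cite{Ga} obtains $G$ and $g$ from a holomorphic function and records the expansion into cones. For a single pole, the diagonalization of the energy in cylindrical coordinates appears in Gaia, Li and Orriols \cite[Section 2]{GLO}. It is also the mechanism of the Aharonov--Bohm Hardy inequalities of Laptev and Weidl \cite{LW} and, for several poles, of Balinsky \cite{Ba}. Truncation by a Dirichlet-to-Neumann condition is a classical device of scattering theory, see Keller and Givoli \cite{KG}. Our contribution is to observe that this device replaces the whole asymptotic analysis of \cite{GOR}. Whatever we use from these papers is proved below.

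\subsection{Open Problems}
\begin{itemize}
\item The hypothesis on $G$ is what makes the truncated quadratic form non-negative. For which other configurations is \eqref{scalar} uniquely solvable?
\item At a point of degree $d$ the numbers $j(j+1)$ become $j(j+d)$, some of which are negative if $|d|\ge2$. What is the right class of solutions in that case?
\end{itemize}

\section{Preliminaries}

The dot product of gradients is complex bilinear, so that $|\nabla u|^2=\nabla u\cdot\nabla\ov u$. Besides basic facts on Sobolev spaces and holomorphic maps, we use two textbook results.

\medskip

\noindent{\bf Analyticity} \cite[Theorem 8.6.1]{Ho}. Distributional solutions of a homogeneous linear elliptic equation with real analytic coefficients are real analytic.

\medskip

\noindent{\bf The Fredholm alternative} \cite[Chapter 2]{McL}. Let $\Om$ be a smooth bounded domain and $H_0$ a closed subspace of $W^{1,2}(\Om,\C)$. Let $B$ be a bounded sesquilinear form on $H_0$ with $\operatorname{Re}B(w,w)\ge c\|w\|^2_{W^{1,2}}-C\|w\|_{L^2}^2$ for some $c>0$. If the map $w\mapsto B(w,\cdot)$ from $H_0$ to its antidual is injective, then it is an isomorphism.

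\subsection{The Hamiltonian Stationary Equation}

\begin{Lm}
\label{lm-conj}
Let $g:D^2\to S^1$ be measurable and let $u\in W^{1,p}(D^2,\C)$, $1<p<\infty$, solve $\dv(g\nabla u)=0$. There is $v\in W^{1,p}(D^2,\C)$, unique up to a constant, with
\be
\label{conj}
\nabla v=\ov g\,\nabla^\perp\ov u .
\ee
The map $\Phi=(u,v)$ is weakly conformal and Lagrangian. It satisfies $\dv(g\nabla\Phi)=0$ and \eqref{angle}, with $dvol_\Phi=|\nabla u|^2\,dx$.
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-conj}.} The right side of \eqref{conj} is curl free because $\dv(\ov g\nabla\ov u)=0$, so $v$ exists. The field $g\nabla v=\nabla^\perp\ov u$ is divergence free. Finally, the vectors
\[
\p_1\Phi=(\p_1u,\,-\ov g\,\p_2\ov u),\qquad \p_2\Phi=(\p_2u,\ \ov g\,\p_1\ov u)
\]
have length $|\nabla u|$ and determinant $\ov g\,|\nabla u|^2$, and their Hermitian product is zero. Its real part gives conformality and its imaginary part gives the Lagrangian condition.\hfill$\Box$

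\subsection{The $S^1$ harmonic map}

From now on $G$ is as in theorem~\ref{th-main}. Explicitly, $G=\log|f|$, where
\[
f(z)=\prod_{l=1}^N\Big(\frac{z-p_l}{1-\ov p_l\,z}\Big)^{d_l},\qquad\mbox{and we set}\qquad g:=\frac f{|f|}.
\]
The Cauchy--Riemann equations for $\log f$ give $\ov g\nabla g=i\nabla^\perp G$, and this relation determines $g$ up to a constant factor. It implies the second line of \eqref{HS}, since $G$ is constant on $\p D^2$. Both $G$ and $g$ lie in $W^{1,p}(D^2)$ for $p<2$, and both are real analytic near $\ov{D^2}\setminus P$. As $f$ is a non-constant rational function, the set $\{G=0\}$ has measure zero and $g=f$ is not constant on $\p D^2$.

Away from $P$, the equation $\dv(g\nabla u)=0$ reads
\[
Lu:=\Delta u+i\,\nabla^\perp G\cdot\nabla u=0 ,
\]
so its solutions are real analytic there. The weak form of $-L$ on an open set $W$ is
\[
Q_W(u,\varphi):=\int_W\nabla u\cdot\nabla\ov\varphi-i\,(\nabla^\perp G\cdot\nabla u)\,\ov\varphi\ dx .
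\]

\subsection{Conformal invariance}

\begin{Lm}
\label{lm-chart}
The function $\zeta_l:=f^{d_l}$ maps $\om_l$ biholomorphically onto $D^2$.
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-chart}.} The function $d_lG=\log|\zeta_l|$ is negative in $\om_l$ and vanishes on $\p\om_l$. Hence $\zeta_l:\om_l\to D^2$ is a proper holomorphic map. Its only zero is the simple zero $p_l$, so it has degree one.\hfill$\Box$

\medskip

We therefore have conformal coordinates $(s,\theta)\in(0,\infty)\times\R/2\pi\Z$ on $\om_l\setminus\{p_l\}$, given by
\[
s=|G|=-d_l\,G,\qquad e^{i\theta}=g,\qquad \zeta_l=e^{-s+id_l\theta}.
\]
They satisfy $\nabla\theta=\nabla^\perp G$ and $ds\,d\theta=|\nabla G|^2dx$. For either sign of $d_l$ we get
\be
\label{L-cyl}
Lu=|\nabla G|^2\,\big(\p_s^2u+\p_\theta^2u+i\,\p_\theta u\big).
\ee
Write $u=\sum_{j\in\Z}u_{l,j}(s)\,e^{ij\theta}$ on $\om_l$, and set
\[
\la_j:=\sqrt{j(j+1)} .
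\]
Thus $\la_{-j-1}=\la_j$ and $\la_0=\la_{-1}=0$, while $\la_j\ge\sqrt2$ for all other $j$. Let $W=\om_l\cap\{a<|G|<b\}$ with $0\le a<b<\infty$. Since $\nabla G$ is bounded on $W$, any $u,\varphi\in W^{1,2}(W)$ are also of class $W^{1,2}$ in the variables $(s,\theta)$. Parseval's identity gives
\be
\label{parseval}
Q_W(u,\varphi)=2\pi\sum_{j\in\Z}\int_a^b u'_{l,j}\,\ov{\varphi'_{l,j}}+\la_j^2\,u_{l,j}\,\ov{\varphi_{l,j}}\ ds .
\ee

\section{The case of one point singularity}

If $N=1$, then $\om_1=D^2$ and \eqref{scalar} is solved by separation of variables. We carry out this computation on an arbitrary $\om_l$, because it describes each singularity in the general case.

\begin{Lm}
\label{lm-exp}
Suppose that $Lu=0$ in $\om_l\setminus\{p_l\}$ and $u-A_l\,\ov g\in W^{1,2}(\om_l)$. Then $\dv(g\nabla u)=0$ in $\mathcal D'(\om_l)$, and
\be
\label{exp}
u=\sum_{j\in\Z}a_{l,j}\,e^{-\la_js}\,e^{ij\theta},\qquad a_{l,-1}=A_l .
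\ee
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-exp}.} Put $\ti u=u-A_l\ov g$. The field $g\nabla\ov g=-i\nabla^\perp G$ is divergence free in $D^2$. So $g\nabla\ti u\in L^2(\om_l)$ is divergence free away from $p_l$. It is divergence free across $p_l$ too, since a point has zero $W^{1,2}$ capacity. This proves the first claim.

By \eqref{L-cyl} we have $u_{l,j}''=\la_j^2u_{l,j}$. Since $\p_su=\p_s\ti u$, we also have $u'_{l,j}\in L^2(0,\infty)$. Hence $u_{l,j}=a_{l,j}e^{-\la_js}$, including when $\la_j=0$. Finally, $\p_\theta\ti u\in L^2(ds\,d\theta)$ forces $a_{l,-1}=A_l$.\hfill$\Box$

\begin{Lm}
\label{lm-cone}
Let $u$ be as in lemma~\ref{lm-exp}, let $v$ satisfy \eqref{conj} in $\om_l$, and let $\Phi=(u,v)$. Then $\ti\Phi_l=\Phi-(A_l\ov g,-i\ov A_lG)$ is of class $C^{1,\sqrt2-1}$ near $p_l$. If $A_l=0$ and $u$ is not constant, then $\Phi$ has a Schoen--Wolfson conical singularity of Maslov degree $d_l$ at $p_l$, and $\nabla\Phi\ne0$ in a punctured neighbourhood of $p_l$.
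\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-cone}.} We drop the index $l$. Since $u$ is smooth for $s>0$,
\be
\label{decay}
\sum_j(1+|j|)^m\,|a_j|\,e^{-\la_js}<\infty\qquad\mbox{for all }m\ge0\mbox{ and }s>0 .
\ee
In the oriented conformal coordinates $(G,\theta)$, equation \eqref{conj} says $\p_Gv=-\ov g\,\p_\theta\ov u$ and $\p_\theta v=\ov g\,\p_G\ov u$. Integrating term by term,
\[
v=\mbox{const}-i\,\ov A\,G+i\,d\sum_{j\ne0,-1}\frac{\la_j}{j+1}\ \ov a_j\,e^{-\la_js}\,e^{-i(j+1)\theta}.
\]
Grouping the indices $k$ and $-k-1$, we find $\ti\Phi=\Phi_0+T_1$, where $\Phi_0$ is constant and
\[
T_n:=\sum_{k\ge n}e^{-\la_ks}\big(X_k\,e^{ik\theta}+Y_k\,e^{-i(k+1)\theta}\big),
\]
\[
X_k=\Big(a_k,\ -i\,d\,\frac{\la_k}{k}\,\ov a_{-k-1}\Big),\qquad Y_k=\Big(a_{-k-1},\ i\,d\,\frac{\la_k}{k+1}\,\ov a_k\Big).
\]
By \eqref{decay} at $s=1$, each derivative of $T_n$ in $(s,\theta)$ is $O(e^{-\la_ns})$ for $s\ge1$. In the coordinate $\zeta$ this means
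\be
\label{tail}
|\nabla^mT_n|\le C_{m,n}\,|\zeta|^{\la_n-m}\qquad\mbox{for }0<|\zeta|\le e^{-1}.
\ee
As $\la_1=\sqrt2$, it follows that $T_1\in C^{1,\sqrt2-1}$ near $0$. Indeed, for $|\zeta'|\le|\zeta|$, use \eqref{tail} with $m=1$ if $|\zeta-\zeta'|\ge|\zeta|/2$, and with $m=2$ along the segment $[\zeta,\zeta']$ otherwise.

Now suppose that $A=0$ and $u$ is not constant, and let $k\ge1$ be the least index with $(a_k,a_{-k-1})\ne0$. From $\la_k^2=k(k+1)$ we see that $X_k$ and $Y_k$ are Hermitian orthogonal and that
\[
k\,|X_k|^2=(k+1)\,|Y_k|^2=k\,|a_k|^2+(k+1)\,|a_{-k-1}|^2>0 .
\]
Let $(p,q)=(k,k+1)$ if $d=1$, and $(p,q)=(k+1,k)$ if $d=-1$. Since $\theta=d\arg\zeta$, the $k$-th term of $T_1$ has the same frequencies and the same homogeneity as $\Phi_{p,q}(\zeta)$. The two coefficient vectors in \eqref{cone} are also orthogonal, with the same ratio of lengths. Hence
\[
\Phi=\Phi_0+\rho\,U\,\Phi_{p,q}(\zeta)+T_{k+1}
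\]
for some $\rho>0$ and $U\in U(2)$, and $q-p=d$. Both claims now follow from \eqref{tail}, because $\la_{k+1}>\la_k$ and $|\nabla\Phi_{p,q}|=\sqrt{2pq}\,|\zeta|^{\la_k-1}$.\hfill$\Box$

\section{The general case}

As in \cite{GOR}, we look for $u$ in the space
\[
\mathfrak H:=\big\{u\in W^{1,1}(D^2,\C)\ :\ \mbox{for each $l$ there is $A_l\in\C$ with }u-A_l\,\ov g\in W^{1,2}(\om_l)\big\}.
\]
The $\om_l$ cover $D^2$ up to a null set. So the elements of $\mathfrak H$ lie in $W^{1,p}(D^2)$ for all $p<2$, and in $W^{1,2}$ outside any neighbourhood of $P$.

\begin{Th}
\label{th-scalar}
For every $\psi\in H^{1/2}(\p D^2,\C)$, problem \eqref{scalar} has exactly one solution $u\in\mathfrak H$. The constants $A_l$ are continuous linear functions of $\psi$.
\end{Th}

\subsection{The truncated problem}

Let $E_l:=\om_l\cap\{|G|>1\}$. By lemma~\ref{lm-chart}, the $\ov E_l$ are disjoint smooth closed discs in $D^2$. Hence
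\[
\Om:=\{|G|<1\}=D^2\setminus\bigcup_l\ov E_l
\]
is a smooth connected domain, and $\nabla G$ is bounded on it. Let $H:=W^{1,2}(\Om,\C)$, and let $H_0$ be the subspace of functions with zero trace on $\p D^2$. No condition is imposed on the curves $\p E_l$. Define
\be
\label{B}
B(u,\varphi):=Q_\Om(u,\varphi)+2\pi\sum_{l=1}^N\sum_{j\in\Z}\la_j\,u_{l,j}(1)\,\ov{\varphi_{l,j}(1)} .
\ee
The $u_{l,j}(1)$ are the Fourier coefficients of the trace of $u$ on $\p E_l$. The trace theorem gives $\sum_j(1+|j|)\,|u_{l,j}(1)|^2\le C\|u\|_H^2$, so $B$ is bounded on $H$. Set
\[
\mathcal S:=\{u\in H\ :\ B(u,\varphi)=0\ \mbox{ for all }\varphi\in H_0\}.
\]

\begin{Lm}
\label{lm-trunc}
Restriction to $\Om$ is a bijection from $\{u\in\mathfrak H:\dv(g\nabla u)=0\}$ onto $\mathcal S$, and $A_l=u_{l,-1}(1)$.
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-trunc}.} Extend any $u\in H$ to a function $\hat u$ on $D^2$ by setting
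\[
\hat u:=\sum_{j\in\Z}u_{l,j}(1)\,e^{-\la_j(s-1)}\,e^{ij\theta}\qquad\mbox{on }E_l .
\]
The term $j=0$ is constant and the term $j=-1$ is a multiple of $\ov g$. The other terms have orthogonal gradients, with Dirichlet integrals
\[
\pi\,\frac{\la_j^2+j^2}{\la_j}\,|u_{l,j}(1)|^2\le3\pi\,\la_j\,|u_{l,j}(1)|^2 ,
\]
so their sum converges in $W^{1,2}(E_l)$. The traces on $\p E_l$ match. Thus $\hat u\in\mathfrak H$, with $A_l=u_{l,-1}(1)$.

For $\varphi\in C_c^\infty(D^2\setminus P)$, an integration by parts gives
\[
\int_1^\infty\hat u'_{l,j}\,\ov{\varphi'_{l,j}}+\la_j^2\,\hat u_{l,j}\,\ov{\varphi_{l,j}}\ ds=\la_j\,u_{l,j}(1)\,\ov{\varphi_{l,j}(1)} .
\]
By \eqref{parseval}, therefore, $Q_{D^2}(\hat u,\varphi)=B(u,\varphi)$. The restrictions of such $\varphi$ are dense in $H_0$. So $u\in\mathcal S$ if and only if $L\hat u=0$ in $D^2\setminus P$. By lemma~\ref{lm-exp}, this is equivalent to $\dv(g\nabla\hat u)=0$ in $D^2$. Finally, \eqref{exp} shows that every solution in $\mathfrak H$ is the extension $\hat u$ of its own restriction to $\Om$.\hfill$\Box$

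\subsection{Solution of the truncated problem}

\begin{Lm}
\label{lm-iso}
The map $w\mapsto B(w,\cdot)$ is an isomorphism from $H_0$ onto its antidual.
\end{Lm}

\noindent{\bf Proof of lemma~\ref{lm-iso}.} Let $M=\sup_\Om|\nabla G|$. The last term of \eqref{B} is non-negative when $u=\varphi$, so
\[
\operatorname{Re}B(w,w)\ge\tfrac12\,\|\nabla w\|^2_{L^2(\Om)}-\tfrac12\,M^2\,\|w\|^2_{L^2(\Om)} .
\]
By the Fredholm alternative it is enough to prove injectivity. The sets $\om_l\cap\{0<|G|<1\}$ cover $\Om$ up to a null set. Hence \eqref{parseval} gives, for every $w\in H$,
\be
\label{squares}
B(w,w)=2\pi\sum_{l,j}\Big(\int_0^1|w'_{l,j}|^2+\la_j^2\,|w_{l,j}|^2\ ds+\la_j\,|w_{l,j}(1)|^2\Big).
\ee
Let $w\in H_0$ satisfy $B(w,\cdot)=0$ on $H_0$. By \eqref{squares}, all the $w_{l,j}$ are constant, and they vanish unless $j\in\{0,-1\}$. In particular $w=a+b\,\ov g$ on $\om_1\cap\Om$, with $a,b\in\C$. But $Lw=0$ in $\Om$, so $w$ is analytic, and $w=a+b\,\ov g$ on all of the connected set $\Om$. On $\p D^2$ the function $w$ vanishes while $g$ is not constant. Therefore $a=b=0$.\hfill$\Box$

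\medskip

\noindent{\bf Proof of theorem~\ref{th-scalar}.} Let $u_0\in H$ be the harmonic extension of $\psi$, restricted to $\Om$. By lemma~\ref{lm-iso} there is exactly one $w\in H_0$ with $u_0+w\in\mathcal S$, and it depends linearly and continuously on $\psi$. Now apply lemma~\ref{lm-trunc}.\hfill$\Box$

\begin{Rm}
\label{rm-var}
\rm By \eqref{squares}, the form $B$ is Hermitian and non-negative on $H$. The construction is thus still variational: $u|_\Om$ is the unique minimizer of $B(u,u)$ among the elements of $H$ equal to $\psi$ on $\p D^2$.
\end{Rm}

\subsection{Proof of the main theorem}

\noindent{\bf Proof of theorem~\ref{th-main}.} The claims about $g$ were checked in the preliminaries. Let $u$ be given by theorem~\ref{th-scalar} and $v$ by lemma~\ref{lm-conj}. Both are analytic in $D^2\setminus P$, and (i) follows.

By \eqref{conj},
\[
\nabla(v+i\,\ov A_lG)=\ov g\,\nabla^\perp\ov{(u-A_l\,\ov g)}\in L^2(\om_l).
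\]
Together with lemma~\ref{lm-cone} this gives (ii).

In (iii) we have $u'\in\mathfrak H$, so $u'=u$ by theorem~\ref{th-scalar}. The statement about $v'$ is the elementary lemma~\ref{lma-unique} of the Appendix.

For (iv), the area of $\Phi$ is $\int_{D^2}|\nabla u|^2dx$, whereas $\int_{\om_l}|\nabla g|^2dx=\int ds\,d\theta=\infty$. Hence
\[
V=\{\psi\ :\ A_1=\dots=A_N=0\},
\]
which is closed and has codimension at most $N$. Let $\psi\in V$ be non-constant. By analyticity $u$ is not constant on any open set, so lemma~\ref{lm-cone} applies at every $p_l$.

It remains to check that the zeros of $\nabla\Phi$ in $D^2\setminus P$ are isolated. Centre the coordinate $z$ at $x_0\notin P$. Since $L\Phi=0$, the lowest non-zero homogeneous term $h$ in the Taylor series of $\Phi-\Phi(x_0)$ is harmonic. Thus $h=\alpha z^m+\beta\,\ov z^m$ with $\alpha,\beta\in\C^2$ and $m\ge1$, and $|\nabla h|^2=2m^2(|\alpha|^2+|\beta|^2)\,|z|^{2m-2}$. So $\nabla\Phi\ne0$ in a punctured neighbourhood of $x_0$, and $x_0$ is a regular point or a branch point.\hfill$\Box$

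\section{The exact codimension}
\label{sec-codim}

The following complement uses the classical duality argument for Runge approximation, as in Lax \cite{Lax}.

\begin{Th}
\label{th-onto}
For every finite set $J\subset\Z$, the map sending $\psi\in H^{1/2}(\p D^2,\C)$ to the coefficients $(a_{l,j})_{1\le l\le N,\,j\in J}$ of the solution in \eqref{exp} is onto.
\end{Th}

\noindent{\bf Proof of theorem~\ref{th-onto}.} Since $u_{l,j}(1)=e^{-\la_j}a_{l,j}$, we must show that a functional
\[
F(\varphi)=\sum_{l=1}^N\sum_{j\in J}c_{l,j}\,\ov{\varphi_{l,j}(1)}
\]
which vanishes on $\mathcal S$ is zero on $H$. By lemma~\ref{lm-iso} there is $w\in H_0$ with $B(w,\cdot)=F$ on $H_0$. For $u\in\mathcal S$, remark~\ref{rm-var} gives $B(w,u)=\ov{B(u,w)}=0=F(u)$. As $H=H_0+\mathcal S$, we get $B(w,\cdot)=F$ on all of $H$.

Extend $w$ by zero to $\Om'=\Om\cup\{1\le|z|<1+\varepsilon\}$, with $\varepsilon$ so small that $G=\log|f|$ is analytic on $\Om'$. For $\varphi\in C_c^\infty(\Om')$ we have $Q_{\Om'}(w,\varphi)=B(w,\varphi)=F(\varphi)=0$. So $w$ is analytic in $\Om'$ and vanishes on an open set. Hence $w=0$ and $F=0$.\hfill$\Box$

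\medskip

Taking $J=\{-1\}$ shows that $V$ has codimension exactly $N$. Given integers $k_l\ge1$, we may also choose $\psi$ so that $a_{l,k_l}=1$ and $a_{l,j}=0$ for $-k_l\le j<k_l$. By the proof of lemma~\ref{lm-cone}, the singularity at $p_l$ then has type $(k_l,k_l+1)$ if $d_l=1$, and $(k_l+1,k_l)$ if $d_l=-1$.

\appendix
\section*{Appendix}
\section{A Uniqueness Result for the Second Component}

\begin{Lma}
\label{lma-unique}
Let $(u,v)$ and $(u,v')$ be weakly conformal solutions of $L\Phi=0$ in $D^2\setminus P$. Then $v'=cv+c'$ with constants $|c|=1$ and $c'\in\C$.
\end{Lma}

\noindent{\bf Proof of lemma~\ref{lma-unique}.} Let $\Phi$ be either map, and let $\langle\cdot,\cdot\rangle$ be the real scalar product of $\C^2$. Differentiating the conformality relations gives $\langle\Delta\Phi,\p_k\Phi\rangle=0$ for $k=1,2$. Inserting $\Delta\Phi=i\,\p_2G\,\p_1\Phi-i\,\p_1G\,\p_2\Phi$, we obtain
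\[
\langle i\,\p_1\Phi,\p_2\Phi\rangle\,\nabla G=0 .
\]
The zeros of $\nabla G$ are isolated, so $\Phi$ is Lagrangian. The matrix with columns $\p_1\Phi$ and $\p_2\Phi$ is then a multiple of a unitary matrix. Looking at its rows, we see that both $\nabla v$ and $\nabla v'$ are Hermitian orthogonal to $\nabla u$ and have length $|\nabla u|$.

If $u$ is constant, so are $v$ and $v'$. Otherwise, on a small disc where $\nabla u\ne0$, we have $\nabla v'=e^{i\gamma}\nabla v$ with $\gamma$ smooth and real. Taking the curl of this identity gives $\nabla^\perp\gamma\cdot\nabla v=0$. Multiplying it by $g$ and taking the divergence gives $\nabla\gamma\cdot\nabla v=0$. Since $\nabla v\ne0$, it follows that $\nabla\gamma=0$. So $v'-e^{i\gamma}v$ is constant on this disc, and by analyticity on all of $D^2\setminus P$.\hfill$\Box$

\end{document}
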